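# Classification of Poisson-Lie Structures on the Group of Diffeomorphisms of the Circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Poisson-Lie structures on the group of diffeomorphisms of the circle. The bracket $\{x(u),x(v)\}$ is required to be of class $C^1$ for $u\ne v$, and nothing is assumed about it as $v\to u$. Every such structure is triangular, and its $r$-matrix is assembled by an explicit formula from translation, affine and projective blocks placed on disjoint arcs. We also determine the continuous Lie bialgebra structures on the Lie algebra of vector fields and the smooth Poisson-Lie structures on the Virasoro group.

&nbsp;

Let $G$ be the group of orientation preserving $C^\infty$ diffeomorphisms of $S^1=\mathbb R/2\pi\mathbb Z$, with the product $(xy)(u)=x(y(u))$. The values $x(u)$ serve as coordinates on $G$, so a bracket on $G$ is specified by the function
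$$\Omega(u,v;x)=\{x(u),x(v)\}=-\Omega(v,u;x).$$
As in field theory, we allow singularities at coinciding points. We assume only that $\Omega$, $\partial_u\Omega$ and $\partial_v\Omega$ are defined and continuous in $(u,v,x)$ for $u\neq v$.

Such a bracket is a *Poisson-Lie structure* [5,7] if it is multiplicative,
$$\Omega(u,v;xy)=\Omega(y(u),y(v);x)+\Omega(u,v;y)\,x'(y(u))\,x'(y(v)),\tag{1}$$
and satisfies the Jacobi identity at distinct points $u,v,w$,
$$\{\{x(u),x(v)\},x(w)\}+\text{c.p.}=0.\tag{2}$$
Here c.p. denotes cyclic permutations, and the double bracket is the derivative of $\Omega(u,v;x)$ along the variation $\delta x=\Omega(\cdot,w;x)$. This derivative exists: by Lemma 1 below, (1) alone makes $\Omega(u,v;x)$ a $C^1$ function of the 1-jets of $x$ at $u$ and $v$.

We call the structure *smooth* if $\Omega$ extends to a $C^\infty$ function on $S^1\times S^1\times G$. The smooth structures are the multiplicative Poisson bivector fields on the Fréchet Lie group $G$ in the usual sense (cf. [14]).

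Which Poisson-Lie structures does $G$ carry? For simple Lie algebras of finite dimension the corresponding question goes back to Belavin and Drinfel'd [3]. For vector fields the following is known.

(i) Kupershmidt and Stoyanov [7,15] solved the problem for formal diffeomorphisms of the line. They conjectured that on the circle the only structure is zero.

(ii) Two-dimensional subalgebras give $r$-matrices of rank two. Triangular bialgebras of vector fields were studied in [2,8,10,16], and Ng and Taft [12] proved that rank two accounts for all non-zero Lie bialgebra structures on the polynomial Witt and Virasoro algebras. Real examples of this kind already contradict the literal form of the conjecture.

(iii) Grabowski [6] obtained an $r$-matrix of a different kind from the Gelfand-Fuks cocycle.

The methods of (i) and (ii) rest on a grading, and they do not apply to kernels which are not determined by their Taylor series. To our knowledge no classification on $G$ was available, even of the smooth structures. We give one below, and it also shows in what form the conjecture is true.

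A *block* is an interval $N$, with a vector field $h(s)\partial_s$ and a skew-symmetric function $\theta(s,t)$, of one of three types:

- **(T)** $N=\mathbb R$, $\ h=1$, $\ \theta=c\operatorname{sgn}(s-t)$, where $c\in\mathbb R$;
- **(A)** $N=\mathbb R$, $\ h=s$, $\ \theta=0$;
- **(P)** $N=\bigl(0,(n+\tfrac12)\pi\bigr)$, $\ h=\sin s\cos s$, $\ \theta=c\,\sin(s-t)\,\sin(\min(s,t))\,\cos(\max(s,t))$, where $n=0,1,2,\dots$ and $c\neq0$.

A *model* is an at most countable disjoint union $N=\bigsqcup N_i$ of blocks, together with real matrices $a,b,d$ which satisfy the following conditions.

- **(M1)** The matrices $a$ and $d$ are skew-symmetric. One has $b_{ij}=0$ unless $N_j$ has type (A), and $d_{ij}=0$ unless both $N_i$ and $N_j$ have type (A).
- **(M2)** If the column $b_{\bullet j}$ is non-zero, then the column $a_{\bullet j}$ is zero.
- **(M3)** If $b_{\bullet j}$ and $b_{\bullet k}$ are non-zero, then either they are equal and $b_{jk}=b_{kj}$, or else $b_{jk}=b_{kj}=0$.
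- **(M4)** For all $i,j,k$,
$$(a_{ij}+a_{ik})\,d_{jk}=0,\qquad (b_{ji}+b_{ki})\,d_{jk}+\text{c.p.}=0.\tag{3}$$

Thus the conditions on $a$ and $b$ only prescribe a pattern of zero and equal entries, and the equations for $d$ are linear. The *kernel* of the model is given, for $s\in N_i$ and $t\in N_j$, by
$$\varphi_N(s,t)=\delta_{ij}\theta_i(s,t)+a_{ij}h_i(s)h_j(t)+b_{ij}h_i(s)-b_{ji}h_j(t)+d_{ij}.\tag{4}$$

**Theorem 1.** *The Poisson-Lie structures on $G$ are exactly the brackets*
$$\Omega(u,v;x)=\varphi(u,v)x'(u)x'(v)-\varphi(x(u),x(v))\tag{5}$$
*in which $\varphi$ is of class $C^1$ for $u\ne v$ and has the following form. There are a non-empty closed set $Z\subset S^1$, a model $N$, and a map $\xi:S^1\setminus Z\to N$ taking each arc of $S^1\setminus Z$ onto a block by a $C^2$ diffeomorphism, such that*
$$\varphi(u,v)=\frac{\varphi_N(\xi(u),\xi(v))}{\xi'(u)\,\xi'(v)}\quad\text{for }u,v\notin Z,\qquad\varphi(u,v)=0\quad\text{otherwise}.\tag{6}$$
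*The function $\varphi$ is determined by $\Omega$.*

**Corollary 1.** *For every Poisson-Lie structure on $G$ there is a point of $S^1$ whose stabilizer is a Poisson subgroup. A structure which is invariant under conjugation by rotations, or by any subgroup all of whose orbits are dense in $S^1$, is zero.*

Indeed, if $p\in Z$ and $x(p)=p$, then $\Omega(p,\cdot\,;x)=0$. Conjugation acts on $\varphi$ by a change of variable. So the non-empty closed set $\{p\mid\varphi(p,\cdot)=0\}$ is preserved by every conjugation which preserves $\Omega$.

*Remark.* Every finite model occurs. Place its blocks on disjoint arcs, one arc for each block. Near an end of a block, the vector fields that enter (4) are affine in a coordinate $\sigma$ which tends to infinity there. This coordinate is $s$ for (T) and (A), and $\cot s$ or $\tan s$ for (P). Choose a smooth $\xi$ with $|\sigma|=\exp\exp(1/\delta)$ near each end, where $\delta$ is the distance to the end of the arc. This is the flattening device of Muller and Tsuboi [17]. The fields $\partial_\sigma$ and $\sigma\partial_\sigma$ then vanish to infinite order at the ends. Hence (6) is $C^\infty$ for $u\ne v$, and it is $C^\infty$ everywhere if all $\theta_i$ vanish.

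*Remark.* Our definition does not see distributions supported on $u=v$, and we make no assertion about such terms.

The proof of Theorem 1 begins by reducing (1) and (2) to a functional equation for $\varphi$. We then show that a solution cannot have poles along the diagonal. The main step is to construct from a solution a projective structure in which it is piecewise polynomial.

We write $\varphi_1,\varphi_2$ for the partial derivatives of $\varphi$. For formal series, (5) and equation (7) below appear in [7].

**Lemma 1.** *Every solution of (1) has the form (5) for a unique $\varphi$. This function is skew-symmetric and of class $C^1$ for $u\ne v$, and it is $C^\infty$ for $u\neq v$ if $\Omega$ is smooth. The identity (2) is equivalent to*
$$\Phi(u,v,w):=\varphi(u,v)\bigl[\varphi_2(w,u)+\varphi_2(w,v)\bigr]+\text{c.p.}=0\tag{7}$$
*for all distinct $u,v,w$.*

*Proof.* Equation (1) says that
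$$x\cdot(u,v,\lambda)=\bigl(x(u),\,x(v),\,\lambda x'(u)x'(v)-\Omega(u,v;x)\bigr)$$
is an action of $G$, and (5) says that the graph of $\varphi$ is invariant. So existence, uniqueness and skew-symmetry will follow if the stabilizer of $(u,v)$ has exactly one fixed point on the line over $(u,v)$.

Take $x_0,y_0$ in this stabilizer, supported in disjoint neighbourhoods of $u$ and $v$, with $x_0'(u)=y_0'(v)=2$. Each has a single fixed point on the line. They commute, so this is the same point $\lambda_0$.

Let $x$ fix $u$ and be the identity near $v$. Choose $y_1$ like $y_0$, with support disjoint from those of $x$ and $x_0$. Since $y_1$ commutes with $x_0$, its only fixed point is $\lambda_0$. Since $x$ commutes with $y_1$, it fixes $\lambda_0$. The same holds with $u$ and $v$ interchanged, and the elements of these two kinds generate the stabilizer.

Formula (5) gives $\varphi(u,\cdot)=\Omega(u,\cdot\,;x_0)$ near $v$, so $\varphi$ is $C^1$ in its second variable. Averaging (5) over the rotations shows that $\varphi$ is the sum of a $C^1$ function and a function of $u-v$. The latter is then $C^1$ as well. The same argument applies with $C^\infty$ in place of $C^1$.

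The double bracket in (2) equals
$$\begin{aligned}&\varphi(u,v)\bigl[x'(v)\,\partial_u\Omega(u,w;x)+x'(u)\,\partial_v\Omega(v,w;x)\bigr]\\&\qquad-\varphi_1(x(u),x(v))\,\Omega(u,w;x)-\varphi_2(x(u),x(v))\,\Omega(v,w;x).\end{aligned}$$
In the cyclic sum the terms with $x''$ cancel. So do the terms with one factor $\varphi$ at the original points and one at their images. What remains is
$$\Phi(x(u),x(v),x(w))-\Phi(u,v,w)\,x'(u)x'(v)x'(w).$$
Taking $x$ which fixes $u,v,w$, with $x'(u)x'(v)x'(w)\ne1$, we obtain (7). ∎

Equation (7) is the classical Yang-Baxter equation for $\varphi(u,v)\,\partial_u\otimes\partial_v$. It is also the Jacobi identity for the bracket $\{u,v\}=\varphi(u,v)$ on triples of points. It is therefore preserved by $C^2$ changes of coordinates, with $\varphi$ transforming as a vector field in each variable.

We denote vector fields by their coefficients, so that $[f,g]=fg'-f'g$, and we put
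$$(f\wedge g)(u,v)=f(u)g(v)-g(u)f(v),\qquad L_f\varphi=f(u)\varphi_1+f(v)\varphi_2-\bigl(f'(u)+f'(v)\bigr)\varphi .$$
Consider the vector fields $f_w=\varphi(\cdot,w)$ and $g_w=\varphi_2(\cdot,w)$. Fixing one or two of the arguments, we can write (7) in either of the forms
$$L_{f_w}\varphi=f_w\wedge g_w,\tag{8}$$
$$[f_v,f_z]=\varphi(v,z)(g_v+g_z)-\varphi_1(v,z)f_v-\varphi_2(v,z)f_z.\tag{9}$$

**Lemma 2.** *Let blocks $N_i$ and matrices satisfying (M1) be given. The function (4) satisfies (7) if and only if (M2)–(M4) hold after suitable affine changes of coordinate in the blocks of type (A).*

*Proof.* Each $\theta_i$ satisfies (7), and $L_{h_i}\theta_i=0$ off the diagonal. For (T) and (A) this is clear. For (P) use the coordinates $S=\tan s$, $T=\tan t$. Then $h=S$, and $\theta=cS(S-T)$ for $s<t$. Both identities follow by substitution, the first on ordered triples.

Write $\varphi_N=\theta+\rho$, where $\theta$ is the sum of the $\theta_i$. The part of $\Phi$ which is bilinear in $\theta$ and $\rho$ is the cyclic sum of $(L_{\rho(\cdot,w)}\theta)(u,v)$. It vanishes, since $\rho(\cdot,w)$ is a multiple of $h_i$ on each block with $\theta_i\neq0$. So (7) for $\varphi_N$ is equivalent to (7) for $\rho$.

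The latter equation involves only the commutation relations of the fields in $\rho$. We may therefore compute it as if $h_i=s$ on all blocks. The result is a polynomial of degree at most one in each of three variables, whose cubic term is zero. Its constant term gives the second equation in (3). The other terms give
$$a_{ik}b_{jk}=a_{jk}b_{ik},\qquad (a_{ij}+a_{ik})\,d_{jk}=b_{jk}b_{ij}-b_{kj}b_{ik}.\tag{10}$$

The first equation says that $a_{\bullet k}$ and $b_{\bullet k}$ are linearly dependent. A translation of a block $N_k$ of type (A) adds an arbitrary multiple of $a_{\bullet k}$ to $b_{\bullet k}$, and changes neither $a$ nor the other columns of $b$. So we can arrange (M2).

Under (M2), one side of the second equation is always zero: the left side if $b_{\bullet j}$ and $b_{\bullet k}$ are both non-zero, and the right side otherwise. That equation therefore splits into the first equation in (3) and $b_{jk}b_{\bullet j}=b_{kj}b_{\bullet k}$. A dilation of $N_k$ rescales $b_{\bullet k}$, so we can make proportional non-zero columns equal. The last equation then gives (M3). Conversely, (M2)–(M4) imply (10). ∎

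It follows that every function described in Theorem 1 satisfies (7). If one of the three points lies in $Z$, this is seen from (8). For the other triples it follows from Lemma 2 when their images under $\xi$ are distinct, and then in general by continuity.

From now on let $\varphi$ be any skew-symmetric solution of (7), of class $C^1$ off the diagonal. Put
$$Z=\{p\mid\varphi(p,v)=0\text{ for all }v\ne p\},\qquad U=S^1\setminus Z.$$
The set $U$ is open. A *time coordinate* of a non-vanishing $C^1$ vector field is a coordinate in which the field equals $1$. Such a coordinate is of class $C^2$.

**Lemma 3.** *For each component $I$ of $U$, one of the following holds.*

(a) *The function $\varphi$ extends to a $C^1$ function on $I\times I$.*

(b) *$I$ is an arc, with a $C^2$ coordinate $s$ onto $\mathbb R$ in which $\varphi=c\operatorname{sgn}(s-t)$, $c\ne0$, and in which all $f_v$ with $v\notin I$ are constant.*

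*Proof.* Let $u\in I$, choose $w$ with $f_w(u)\ne0$, and take a time coordinate of $f_w$ on a small interval $J\ni u$. Equation (8) becomes $(\partial_s+\partial_t)\varphi=g_w(t)-g_w(s)$. Hence
$$\varphi(s,t)=F(t)-F(s)+\chi(s-t),\qquad F'=g_w,\tag{11}$$
where $\chi$ is odd and of class $C^1$ away from $0$.

Suppose that some $k=f_v$ is non-constant on an interval $J_0\subset J\setminus\{v\}$. Substituting (11) into $L_k\varphi=k\wedge g_v$, we get for distinct $s,t\in J_0$
$$(k(s)-k(t))\,\chi'(s-t)-(k'(s)+k'(t))\,\chi(s-t)=E(s,t),$$
where $E=k\wedge g_v-L_k\bigl(F(t)-F(s)\bigr)$. The function $E$ vanishes for $s=t$. It is a sum of products $\alpha(s)\beta(t)$ of continuous functions, and in each product one factor is $C^1$.

Put $s=t+\epsilon$, and integrate against a test function $\eta(t)$ on $J_0$ with $\int k'\eta=1$. For small $\epsilon>0$ we obtain
$$p(\epsilon)\chi'(\epsilon)-q(\epsilon)\chi(\epsilon)=r(\epsilon).$$
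Here $p=\epsilon+O(\epsilon^2)$ and $q=2+O(\epsilon)$ are smooth near $0$, while $r$ is $C^1$ near $0$ and $r(0)=0$. The homogeneous equation has a solution $\epsilon^2m(\epsilon)$ with $m$ smooth and $m(0)=1$, and
$$\bigl(\chi/\epsilon^2m\bigr)'=(r'(0)+o(1))\,\epsilon^{-2}.$$
Thus $\chi=-r'(0)\epsilon+o(\epsilon)$, and the equation then gives $\chi'\to-r'(0)$. Being odd, $\chi$ is $C^1$ across $0$.

If there is no such $v$, every $f_v$ is locally constant on $J\setminus\{v\}$. Then $\varphi=c\operatorname{sgn}(s-t)$ on $J\times J$.

So near each point of $I$ the function $\varphi$ either extends to a $C^1$ function or has a non-zero jump. By connectedness the same alternative holds throughout $I$. In the second case put $h(u)=|\varphi(u+0,u)|^{1/2}$. This is a non-vanishing $C^1$ vector field on $I$, and each $f_v/h$ is locally constant away from $v$. Hence $\varphi(u,v)/h(u)h(v)$ is locally constant off the diagonal of $I\times I$.

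The complement of the diagonal in $S^1\times S^1$ is connected, so skew-symmetry excludes $I=S^1$. Near an end of $I$, the field $h$ is a multiple of a field $f_v$ with $v\in I$, which is $C^1$ there and vanishes at the end. So a time coordinate of $h$ maps $I$ onto $\mathbb R$. ∎

For the time being we replace $\varphi$ by zero on $I\times I$ for each arc $I$ of type (b). This preserves (7) on $U$. Indeed, in the coordinates of Lemma 3 the derivatives of $\varphi$ do not change, and the square bracket in (7) is zero whenever $u,v$ lie in such an arc.

Discard those arcs of type (b) on which all $f_w$ now vanish, and call the remaining part of $U$ by $M$. Then $\varphi$ is a $C^1$ solution of (7) on all of $M\times M$, and the fields $f_w$, $w\in M$, have no common zero in $M$. Moreover:

$(*)$ *On each arc of $M$, every $f_w$ is $C^1$ up to the ends and vanishes at the ends.*

In particular the fields $f_w$ are complete on $M$. This is also true if $M=S^1$, a case which we have not yet excluded. By an *orbit* we mean a component $J$ of a set $\{f_w\neq0\}$, with a time coordinate of $f_w$. Since $f_w(w)=0$, this coordinate identifies $J$ with $\mathbb R$. The orbits cover $M$.

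We need a classical result of Lie. Put $D_\kappa=\partial_s^3-\kappa\,\partial_s$.

**Lemma 4.** *A finite-dimensional Lie algebra of $C^1$ vector fields on an interval which contains the field $1$ is annihilated by $D_\kappa$ for some $\kappa\in\mathbb R$. If it has dimension two, it is spanned by $1,s$ or by $1,e^{\mu s}$.*

*Proof.* The algebra is stable under $\partial_s$. So it is the space of all solutions of an equation with constant coefficients, of order $n$ equal to its dimension. The orders of vanishing of its non-zero elements at a point, say $0$, are $0,\dots,n-1$. For $n\ge2$, the bracket of elements of orders $n-2$ and $n-1$ has order $2n-4$. Hence $n\le3$.

The cases $n\le2$ are clear. For $n=3$ the equation is $f'''=\beta f''+\kappa f'$. Take the solutions $f=s+O(s^3)$ and $g=s^2+\frac\beta3s^3+\cdots$. Then $[f,g]=s^2+\frac{2\beta}3s^3+\cdots$ must equal $g$, so $\beta=0$. ∎

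Recall some facts from [13]. A projective structure is an atlas with fractional linear transition maps. A vector field is *projective* if it is a polynomial of degree at most two in these charts. The kernel of $D_\kappa$ consists of the projective fields of a translation invariant structure on $\mathbb R$. Two projective structures differ by a quadratic differential $Q(s)ds^2$, and $Qf^2$ is locally constant for every field $f$ which is projective for both.

**Lemma 5.** *There is a projective structure on $M$, with $C^2$ charts, such that each $f_v$ is projective on the set $\{f_v\ne0\}$. On an orbit $J$ it is given by an operator $D_\kappa$, where $\kappa$ is determined by the restrictions of the fields $f_v$ to $J$.*

*Proof.* The function $\psi(u)=\varphi_1(u,u)$ transforms as a vector field. On an orbit $J$ of $f_w$, formula (11) gives $\psi=\chi'(0)-g_w$. In invariant terms,
$$g_w=\lambda f_w-\psi\quad\text{on }J,\tag{12}$$
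with a constant $\lambda$.

Consider a rectangle on which $\varphi(s,t)\neq0$, in arbitrary coordinates. By (12) and skew-symmetry,
$$\varphi_2=\lambda(t)\varphi-\psi(s),\qquad\varphi_1=\mu(s)\varphi+\psi(t),$$
with continuous $\lambda$ and $\mu$. Introduce new coordinates on the two sides of the rectangle, with derivatives $\exp(-\int\mu)$ and $\exp(-\int\lambda)$. The equations become
$$\varphi_2=-\psi(s),\qquad \varphi_1=\psi(t).$$
The second shows that $\varphi$ is affine in $s$, and then the first shows that $\psi(s)$ is affine too. Hence, near any point where $f_v\ne0$, the field $\psi$ is $C^1$ and the span of $f_v$ and $\psi$ is a Lie algebra.

Now fix an orbit $J$ of $f_w$. We have just seen that locally on $J$ the derivative $\psi'$ is a linear combination of $1$ and $\psi$. So $\psi$ is analytic, and one such relation holds on all of $J$. The space $\mathfrak b=\operatorname{span}(1,\psi)$ is therefore invariant under translations. By (12) it contains $g_w$.

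Let $\gamma_\epsilon$ be the flow of $f_w$ on $M$. Integrating (8) along the flow gives
$$\gamma_\epsilon^*\varphi=\varphi+f_w\wedge\int_0^\epsilon\gamma_\nu^*g_w\,d\nu .$$
Restrict the first argument to $J$ and fix the second. We find, for every $v\in M$, the following congruence of functions of $s\in J$:
$$f_{\gamma_\epsilon(v)}(s+\epsilon)\equiv\gamma_\epsilon'(v)\,f_v(s)\pmod{\mathfrak b}.\tag{13}$$

Near a point of $J$ where $f_v$ and $f_z$ are non-zero, the fields $1,\psi,f_v,f_z$ span a Lie algebra. This follows from (9), (12) and what we proved about $\psi$. By Lemma 4 these four fields are annihilated there by one operator $D_\kappa$.

Call a pair $(s_0,v)$ *active* if $f_v(s_0)\ne0$ and the germ of $f_v$ at $s_0\in J$ is not constant. Such a germ determines $\kappa$. We claim that all active pairs give the same $\kappa$.

If $\psi$ is not constant, then $\psi$ itself determines $\kappa$. Suppose that $\psi$ is constant, and let $(s_0,v)$ be active. By (13), for every $s_1\in J$ there is $v'$ such that the germ of $f_{v'}$ at $s_1$ is non-constant and is annihilated by the same $D_\kappa$. This germ is non-zero at points arbitrarily close to $s_1$. If $(s_1,z)$ is active, we apply the preceding observation to $f_{v'}$ and $f_z$ at such a point, and the claim follows.

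If there are no active pairs, then all $f_v$ are constant on $J$, and so are $g_w$ and $\psi$. In this case put $\kappa=0$. In every case $D_\kappa$ annihilates $\psi$ on $J$, and annihilates each $f_v$ wherever $f_v\neq0$.

It remains to compare the structures of two orbits $J,J'$ on a component of $J\cap J'$. Their time coordinates are analytically related, because the field that defines $J'$ is annihilated by $D_\kappa$. If neither orbit has an active pair, the relation is affine and the structures agree.

Otherwise, let $J$ have an active pair. The field $f_w=1$ is projective for both structures, so $Q$ is constant. By the argument above, every interval in $J$ has a subinterval on which either $\psi$ or some non-vanishing $f_v$ is non-constant. That field is also projective for both structures. Hence $Q=0$. ∎

A field $f_v$ may still fail to be projective at one of its zeros. Let $\Sigma$ be the set of pairs $(u,v)\in M\times M$ such that $f_v$ is not projective on any neighbourhood of $u$. Put $M_0=\{u\mid(u,u)\in\Sigma\}$.

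**Lemma 6.** *The set $M_0$ is a union of components of $M$, and $\Sigma$ is contained in $M_0\times M_0$ and is an equivalence relation there. Identifying equivalent points of $M$ gives a one-dimensional manifold $N$. The quotient map $\xi:M\to N$ is a local diffeomorphism which takes components onto components. Both $\varphi$ and the projective structure descend to $N$.*

*Proof.* For fixed $v$, the set $\Sigma_v=\{u\mid(u,v)\in\Sigma\}$ is closed and lies in the boundary of the open set $\{f_v\neq0\}$. So it has no interior.

Let $(u,v)\in\Sigma$ and $f_w(u)\ne0$. The fields in $\mathfrak b$ are projective, so (13) shows that $(\gamma_\epsilon(u),\gamma_\epsilon(v))\in\Sigma$ for all $\epsilon$. It follows that $f_w(v)\neq0$, for otherwise $\Sigma_v$ would contain an orbit.

Let $J\ni u$ and $J'\ni v$ be the orbits of $f_w$. Equation (8) gives a formula like (11) on $J\times J'$. In it $F$ is analytic on each orbit, because $g_w\in\mathfrak b$. If $f_u$ were projective near $v$, the corresponding germ of $\chi$ would be analytic. Then $f_v$ would be analytic near $u$, and hence projective there by Lemma 5. Therefore $(v,u)\in\Sigma$. In particular $f_w(u)$ and $f_w(v)$ vanish for the same values of $w$.

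Suppose that $f_u$ and $f_v$ are not proportional. Then there are $w_1,w_2$ for which the vectors $(f_{w_i}(u),f_{w_i}(v))$ are linearly independent, and all four entries are non-zero. The flows of $f_{w_1}$ and $f_{w_2}$ then carry $(u,v)$ over an open subset of $\Sigma$, which is impossible. We conclude that
$$\Sigma=\{(u,v)\mid u\in M_0,\ f_u\text{ and }f_v\text{ are proportional}\},$$
the inclusion $\supset$ being obvious. Since $\Sigma$ is symmetric, it is an equivalence relation on $M_0$. Each orbit lies in $M_0$ or in its complement. So $M_0$ is open and closed in $M$, and $\Sigma$ is closed in $M\times M$.

For $(u,v)\in\Sigma$, the map $\sigma:J\to J'$, $\gamma_\epsilon(u)\mapsto\gamma_\epsilon(v)$, takes points to equivalent points. In time coordinates, $\varphi(\sigma(s),\cdot)$ and $\varphi(s,\cdot)$ are proportional and have the same non-zero value at $w$, so they are equal. Thus $\sigma$ preserves every field $f_z$. By Lemma 5 it also preserves the projective structure.

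On an orbit in $M_0$ the relation is translation invariant. So it has the form $s-t\in\Gamma$, where $\Gamma$ is a closed subgroup of $\mathbb R$ without interior, that is, a discrete subgroup.

Consequently $\xi$ is open and locally injective. The quotient is Hausdorff because the relation is closed, and its transition maps are locally the maps $\sigma$. Finally, the image of a component of $M$ is invariant under the flows of all $f_w$, since these are complete. The image and its complement are then unions of orbits, so both are open. ∎

*Proof of Theorem 1.* On $N$ each $f_v$ is projective except possibly at $v$. Hence, off the diagonal, $\varphi$ is locally a polynomial of degree at most two in each projective coordinate.

Let $C$ be a component of $N$. Identify its universal cover with an interval $(s_0,s_1)\subset\mathbb R$ in such a way that $\tan s$ is a projective map. The projective fields form the space
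$$\mathfrak p=\operatorname{span}(\cos^2s,\ \sin s\cos s,\ \sin^2s).$$
Next to the diagonal, on the side $s<t$, the function $\varphi$ equals an element $R(s,t)$ of $\mathfrak p\otimes\mathfrak p$. On the other side it equals $-R(t,s)$. Since $\varphi$ is $C^1$, the difference vanishes to second order on the diagonal. Therefore
$$R(s,t)+R(t,s)=c\,\sin^2(s-t)\tag{14}$$
for a constant $c$. One has $c\ne0$ exactly when $C\subset\xi(M_0)$. Note that the tensor $\sin^2(s-t)$ has rank three.

If $c=0$, then $C$ is itself a component of $M$, and all $f_w$ are projective on it. Their restrictions span a space $\mathfrak g_C$ of dimension at most three, without common zeros. This space contains the $g_w$, so it is a Lie algebra by (9).

When $\dim\mathfrak g_C=2$, Lemma 4 shows that the derived algebra is spanned by a field $e$ without zeros. Choose $h\in\mathfrak g_C$ with $[e,h]=e$. Then $(h/e)'=1/e$, so $h/e$ is a global time coordinate of $e$ on $C$.

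*The component $C$ is not a circle.* Suppose that it is, and let $T$ generate the covering transformations, with $T(s)>s$. Then $\varphi=R$ on the whole strip $s<t<T(s)$. By periodicity $\varphi=(1\otimes T^*)R$ on the strip $T^{-1}(s)<t<s$. So (14) reads
$$\bigl(1\otimes(1-T^*)\bigr)R=c\,\sin^2(s-t).$$
The operator $T^*$ on $\mathfrak p$ is the adjoint action of an element of $PSL_2(\mathbb R)$, and so it has the eigenvalue $1$. The left side has rank at most two, whence $c=0$.

Then $C=M=S^1$, and $\mathfrak g_C$ is the image of the non-zero skew-symmetric tensor $R$. Hence $\dim\mathfrak g_C=2$. This gives a global coordinate on a circle, which is absurd.

It follows that $M\ne S^1$. By Lemma 3 this means that $Z$ is not empty. It also follows that $\xi$ maps each arc of $M$ diffeomorphically onto an interval $C=(s_0,s_1)$.

*The ends of $C$.* Suppose that a linear combination of the $f_w$ coincides with $k\in\mathfrak p$ near an end of $C$. If the end is finite, then $k$ vanishes there, because the combination is complete by $(*)$.

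If the end is infinite, then $k$ has no simple zeros. Otherwise it would have a sequence of zeros tending to the end, with derivatives alternately $\mu$ and $-\mu$, where $\mu\ne0$. The derivative of a vector field at a zero does not depend on the coordinate, so this contradicts $(*)$.

Every two-dimensional space of real binary quadratic forms contains an indefinite form. So if the fields $k$ obtained at some end form a space of dimension at least two, that end is finite and is a common zero of all of them.

*The case $c=0$.* The last statement excludes $\mathfrak g_C=\mathfrak p$. If $\dim\mathfrak g_C=1$, a time coordinate of a generator makes $C$ a block (T) with $\theta=0$. If $\dim\mathfrak g_C=2$, the coordinate $h/e$ makes $C$ a block (A). In both cases the coordinate runs over all of $\mathbb R$, by completeness.

*The case $c\ne0$.* By (14) the rank of $R$ is at least two. Near the left end we have $f_t=R(\cdot,t)$, and near the right end $f_t=-R(t,\cdot)$. So both ends are finite, and $R(s_0,\cdot)=R(\cdot,s_1)=0$. Since $R$ also vanishes on the diagonal,
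$$R(s,t)=\text{const}\cdot\sin(s-t)\,\sin(s-s_0)\,\sin(t-s_1).$$
If $s_1-s_0$ were a multiple of $\pi$, this would be skew-symmetric, contrary to (14). So a projective change of coordinate makes $s_0=0$ and $s_1=(n+\frac12)\pi$. Then $C$ is a block (P), and $\varphi=\theta$ on $C\times C$. For $w\notin C$ the field $f_w$ is projective on $C$ and vanishes at both ends. It is therefore a multiple of $\sin s\cos s$.

Thus $N$ is a union of blocks. In each variable, the difference between $\varphi$ and the sum of the $\theta_i$ is a multiple of $h_i$ on the blocks (T) and (P), and is affine on the blocks (A). So $\varphi$ has the form (4), with (M1).

Now restore the jumps. On the arcs of type (b) in $M$ all $f_w$ are constant, so these arcs lie outside $M_0$ and have become separate blocks (T). We give them back their terms $c\operatorname{sgn}(s-t)$. We add the discarded arcs as further blocks (T), with zero rows and columns in $a,b,d$. The original $\varphi$ is now given by (6) and (4), and Lemma 2 supplies (M2)–(M4). ∎

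We next single out the smooth structures.

**Theorem 2.** *A Poisson-Lie structure (5) is smooth if and only if $\varphi$ extends to a $C^\infty$ function on $S^1\times S^1$. In this case (6) holds with a smooth map $\xi$ and a model in which all $\theta_i$ vanish. In particular there are no blocks (P), and the fields $f_w$ generate a metabelian Lie algebra.*

*Proof.* A smooth $\varphi$ clearly gives a smooth $\Omega$. Let $\Omega\neq0$ be smooth. By Lemma 1, $\varphi$ is smooth off the diagonal. Hence so are the time coordinates, and the map $\xi$ constructed above.

Near any $u\in U$ there is then a smooth coordinate $s$, vanishing at $u$, in which
$$\varphi=c_0\operatorname{sgn}(s-t)(s-t)^m+\text{a smooth function}.$$
Here $m=0$ or $m=2$, and $c_0=0$ only if $\theta$ vanishes on the block containing $\xi(u)$. Take $x\in G$ with $x(s)=2s+s^3$ near $0$. Up to a smooth function,
$$\frac{\Omega(s,0;x)}{x'(s)x'(0)}=c_0\operatorname{sgn}(s)\Bigl[s^m-\frac{x(s)^m}{2x'(s)}\Bigr].$$
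The square bracket is $\frac34+\cdots$ for $m=0$, and $\frac12s^4+\cdots$ for $m=2$. Hence $c_0=0$. So all $\theta_i$ vanish, and $\varphi$ is smooth near $(u,u)$. Formula (5), with $x$ a rotation, carries this to every point of the diagonal. ∎

Call a smooth structure *nowhere flat* if the Taylor series of $\varphi$ is non-zero at every point of the diagonal. This holds, for example, if $\varphi$ is real analytic on $S^1\times S^1$ and non-zero. Up to conjugation, such structures form a countable family.

**Theorem 3.** *The nowhere flat structures are given by*
$$\varphi(u,v)=\frac{\tau(u)-\tau(v)}{\tau'(u)\,\tau'(v)},\tag{15}$$
*where $\tau:S^1\to\mathbb R\cup\{\infty\}$ is any smooth map whose poles have finite order and which has no critical points outside its poles.*

*Let $m_1,\dots,m_n$ be the orders of the poles, in cyclic order, and let $\varepsilon_k$ be the sign of $\tau'$ on the arc after the $k$-th pole. The sequence $(m_k,\varepsilon_k)_{k\in\mathbb Z/n}$, up to cyclic shift, is a complete invariant of the structure under conjugation in $G$. The sequences that occur are exactly those with $n\ge1$, $m_k\ge1$ and $\varepsilon_k=(-1)^{m_k+1}\varepsilon_{k-1}$.*

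*Proof.* Let the structure be nowhere flat. If $p$ were an accumulation point of $Z$, all derivatives of $\varphi$ would vanish at $(p,p)$. So $Z$ is finite. On the square of each arc $I$ of $U$ we have $\varphi\not\equiv0$. So $I$ is mapped onto a block (A), and after a dilation $\varphi=s-t$ on $I\times I$.

Let $\mathfrak h$ be the span of all the $f_w$. Its restriction to $I$ has dimension two, and $\varphi=k_1\wedge k_2$ on $I\times I$ for some $k_1,k_2\in\mathfrak h$. The Taylor series of $k_1$ and $k_2$ at either end of $I$ are linearly independent, because $\varphi$ is nowhere flat. So an element of $\mathfrak h$ vanishes on $I$ if and only if its Taylor series at that end is zero.

Going around the circle, we see that restriction to any one arc is injective on $\mathfrak h$. Hence $\dim\mathfrak h=2$, and $\mathfrak h$ is a Lie algebra by (9). We obtain $\varphi=h\wedge e$ with $[e,h]=e$, where $e$ has no zeros on $U$.

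Put $\tau=h/e$. Then $\tau'=1/e$, which gives (15). At a point $p\in Z$ both $e$ and $h$ vanish to finite order. So $\tau$ is $(u-p)^{-m}$ times a non-vanishing smooth function, and $m\geq1$ because $\tau'$ is unbounded. Conversely, for any $\tau$ as in the statement, the fields $e=1/\tau'$ and $h=\tau/\tau'$ are smooth and satisfy $[e,h]=e$. Their Taylor series are linearly independent at every point.

Since $\varphi_1(u,u)=1/\tau'(u)$, the structure determines $\tau$ up to an additive constant. So the sequence is an invariant. The relation between the signs expresses the parity of the order of the pole of $\tau'$. Any sequence satisfying it is realized by taking $\tau=-\varepsilon_k(u-p_k)^{-m_k}$ near chosen points $p_k$, and interpolating with non-zero derivative.

Let $\tau_1$ and $\tau_2$ have the same sequence. Then $\tau_2^{-1}\circ\tau_1$ defines an orientation preserving diffeomorphism between corresponding arcs. Near its $k$-th pole, each map equals $-\varepsilon_ks^{-m_k}$ in a smooth increasing coordinate. So these diffeomorphisms join to an element of $G$, which conjugates the two structures. ∎

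*Remark.* Ramified coverings of this kind, and their signatures, were used by Burslem and Wilkinson [4] to classify analytic actions of solvable groups on the circle. Near a pole of order $m$, formula (15) becomes $\pm m^{-2}st(s^m-t^m)$ in a suitable coordinate. This is the countable family of formal solutions in [7].

We now pass to the Lie algebra $\mathcal G$ of smooth vector fields on $S^1$. Its completed exterior power $\hat\Lambda^k\mathcal G$ is the space of smooth skew-symmetric functions of $k$ variables. For $k\geq1$ this space has no non-zero invariants, by the last step in the proof of Lemma 1.

**Corollary 2.** *The continuous Lie bialgebra structures $\alpha:\mathcal G\to\hat\Lambda^2\mathcal G$ are exactly the maps $\alpha(f)=L_f\varphi$, with $\varphi$ as in Theorem 2.*

*Proof.* We use the following fact [11]: for a simply connected Lie group and a smooth Fréchet module over it, every continuous 1-cocycle of the Lie algebra is the derivative of a smooth group cocycle. Apply it to $\alpha$ and the universal cover of $G$.

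The covering transformations are central and act trivially on the module. So the values of the group cocycle on them are invariant, and hence zero. The cocycle therefore descends to $G$ and gives a smooth solution of (1). By Lemma 1, with a suitable choice of sign, $\alpha(f)=L_f\varphi$ off the diagonal.

The co-Jacobi identity is the derivative of (2) at the identity of $G$. By the calculation in Lemma 1, it says that $\Phi$ is annihilated by every vector field, so $\Phi=0$. Now Theorem 2 applies. The converse holds for any skew-symmetric solution of the Yang-Baxter equation. ∎

Let $\widehat G$ be the Virasoro group, the Bott extension of $G$ by $\mathbb R$. We write its Lie algebra as $\widehat{\mathcal G}=\mathcal G\oplus\mathbb RK$, with the cocycle $\omega(f,g)=\int f'g''\,du$.

**Theorem 4.** *Every smooth Poisson-Lie structure on $\widehat G$ is the coboundary of a unique element $r=\varphi+\zeta\wedge K$ of $\hat\Lambda^2\widehat{\mathcal G}$. The elements that occur are exactly those in which $\varphi$ is as in Theorem 2 and $\zeta\in\mathcal G$ satisfies the linear equation*
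$$(L_\zeta\varphi)(u,v)=\int_{S^1}\partial_w\varphi(u,w)\,\partial_w^2\varphi(v,w)\,dw.\tag{16}$$
*For a nowhere flat $\varphi=h\wedge e$ with $[e,h]=e$, the solutions are $\zeta=\omega(e,h)h+\lambda e$, $\lambda\in\mathbb R$.*

*Proof.* The module $\hat\Lambda^k\widehat{\mathcal G}$ has the submodule $\hat\Lambda^{k-1}\mathcal G\wedge K$, with quotient $\hat\Lambda^k\mathcal G$. So it has no invariants for $k=2,3$. The group cocycle of the structure therefore vanishes on the centre, and the structure projects to a smooth one on $G$. By Theorem 2 we may subtract a coboundary and obtain a cocycle of $G$ with values in $\mathcal G\wedge K\cong\mathcal G$.

After averaging, we may assume that this cocycle vanishes on the rotations. Its derivative is then a continuous derivation of $\mathcal G$ which annihilates $\partial_u$. It multiplies $e^{inu}\partial_u$ by a number $\lambda_n$, and $\lambda_{m+n}=\lambda_m+\lambda_n$ for $m\ne n$. Hence $\lambda_n=n\lambda_1$, and the derivation is inner. As $G$ is connected, the cocycle is a coboundary. So $r$ exists, and it is unique because there are no invariants.

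The Jacobi identity holds if and only if $[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$ is invariant [5], that is, zero. The component of this equation in $\hat\Lambda^3\mathcal G$ is (7), and its component in $\hat\Lambda^2\mathcal G\wedge K$ is (16).

For $\varphi=h\wedge e$ the right side of (16) is $-\omega(e,h)\varphi$, while $L_h\varphi=-\varphi$ and $L_e\varphi=0$. A field which preserves $\varphi$ commutes with $\varphi_1(u,u)=e$, so it is a multiple of $e$ on each arc. The multiples agree, because the zeros of $e$ have finite order. ∎

We end with the simplest structures that are not smooth. In both examples $Z=\{0\}$, and we take $0\le u,v\le2\pi$. A single block (T) gives
$$\varphi(u,v)=\sin\frac u2\,\sin\frac v2\,\operatorname{sgn}(u-v),$$
which is real analytic on the complement of the diagonal in $S^1\times S^1$.

A single block (P) gives $\varphi(u,v)=\theta(\nu u,\nu v)$, where $\nu=(2n+1)/4$. This function is $C^1$ across $u=0$, because $\partial_s\theta=-c\sin t\cos t$ at both ends of the block. One has
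$$(\partial_s^3+4\partial_s)\,\theta=-2c\,\delta(s-t).$$
So $\theta$ inverts the Gelfand-Fuks cocycle, and it is an $r$-matrix of the kind considered in [6]. In terms of $\eta=\tan s$, the bracket defined by $\theta$ is
$$\{\eta(s),\eta(t)\}=\tfrac c2\bigl[\eta(s)^2-\eta(t)^2-\operatorname{sgn}(s-t)\,(\eta(s)-\eta(t))^2\bigr].$$
This is the exchange algebra for a ratio of solutions of Hill's equation [1,9]. By Theorem 1, this bracket and the bracket $\operatorname{sgn}(s-t)$ are the only sources of infinite rank within a single arc, for any Poisson-Lie structure on $G$.
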